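\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Algebraic affine spheres]{Complete affine spheres are limits of
algebraic ones exactly when they are univalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each proper convex cone in $\R^3$ determines a complete hyperbolic
affine sphere. We prove that a cone is a limit of cones whose affine
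spheres are algebraic surfaces if and only if its Pick differential is
zero or the cube of the differential of a univalent function. The
approximating spheres can be obtained from $x_1x_2x_3=1$ by finitely
many Tzitz\'eica transformations, and their cones have analytic,
positively curved cross-sections. We also prove that every non-ruled
algebraic proper affine sphere, of any signature, is parametrized by
possibly degenerate Abelian functions of its asymptotic coordinates.
\end{abstract}

\maketitle

\section{Introduction}

The theory of affine spheres began with an algebraic surface,
Tzitz\'eica's cubic $x_1x_2x_3=1$. It corresponds to the solution
$h=1$ of the structure equation
\begin{equation}\label{tz}
(\ln h)_{xy}=h-h^{-2},
\end{equation}
and the transformation introduced in \cite{Tzi10} turns it into many
other explicit surfaces, which usually have singularities. Much later,
Cheng \& Yau \cite{CY77,CY86} showed that every proper convex cone is
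asymptotic to a complete hyperbolic affine sphere. For the cone over a
bounded convex plane domain, this sphere is the radial graph of $-1/u$,
where $u$ is the convex solution of $\det D^2u=u^{-4}$ that vanishes on
the boundary. The same function gives the canonical barrier of the cone
in convex optimization.

Few of these complete spheres are known explicitly. Hildebrand
\cite{Hil14} found them for the cones with a one-parameter group of
unimodular automorphisms; for some power cones with rational exponent
his formulas are algebraic. Other reductions to ordinary differential
equations appear in \cite{Hil18} and \cite{VOCH26}, and Fox
\cite{Fox16} studied polynomials whose level sets are affine spheres.
On the side of soliton theory, Wang \cite{Wan06} identified the
Tzitz\'eica transformation with a dressing action. Lin, Wang \& Wang
\cite{LWW15} carried this over to definite affine spheres and recovered
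one of Hildebrand's examples as a soliton. We know of no earlier
complete example with an elementary parametrization and no continuous
symmetry. One would like to know which cones have algebraic affine
spheres, and how many of the Cheng--Yau spheres can be reached by the
classical transformation.

We determine the closure of the set of such cones (Theorem \ref{main}).
\emph{A cone in $\R^3$ is a limit of cones with algebraic affine
spheres if and only if its Pick differential is $0$ or $\ud z^3$ with
$z$ injective, and in that case Tzitz\'eica transforms of
$x_1x_2x_3=1$ suffice for the approximation.} The condition holds for
an infinite-dimensional family of cones. It fails for the cones over
all polygons other than triangles and over all centrally symmetric
domains other than ellipses. Its necessity comes from a theorem that
assumes neither completeness nor convexity (Theorems \ref{single} and
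\ref{abelian}): \emph{a non-ruled algebraic proper affine sphere is
given, in asymptotic coordinates, by rational functions on a
two-dimensional commutative algebraic group.}

Several tools are borrowed. The factorization \eqref{dal} is the
d'Alembert formula of Krichever \cite{Kri80}, developed for affine
spheres by Dorfmeister \& Eitner \cite{DE01}. We use holonomy in the
manner of Hitchin \cite{Hit90}, and the formal diagonalization of
Drinfeld \& Sokolov \cite{DS85}. Our approximation theorem has a
precedent in Marchenko's work on limits of reflectionless potentials
\cite{Mar91}. Domains bounded by a closed curve of poles were used by
Ishizeki, Kruczenski \& Ziama \cite{IKZ12} to obtain complete minimal
discs in hyperbolic space from theta functions.

Section 2 recalls the Lax pair and the facts about cones that we need.
In section 3 we continue solutions meromorphically by Birkhoff
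factorization, and in section 4 we apply this to algebraic affine
spheres. Section 5 shows that dressing by simple elements with poles at
rational points of the unit circle gives a dense family of algebraic
solutions. In section 6 we carry the approximation across the ideal
boundary and prove the main theorem. The last section contains
examples.

\section{Affine spheres and their Lax representation}

Consider a proper affine sphere in $\C^3$, centered at the origin and
not ruled. Near a general point it has asymptotic coordinates in which
the position vector satisfies
\begin{equation}\label{lin}
X_{xx}=\frac{h_x}{h}X_x+\frac{\gamma}{h}X_y,\qquad X_{xy}=hX,\qquad
X_{yy}=\frac{1}{\gamma h}X_x+\frac{h_y}{h}X_y
\end{equation}
with $\gamma=1$ (see \cite[\S2]{Wan06}). Real analytic affine spheres
of every signature are included by complexification. For each
$\gamma\neq0$, the compatibility condition of \eqref{lin} is
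\eqref{tz}. We call $h$ \emph{regular} at a point if it is holomorphic
and nonzero there.

Put $\gamma=\lambda^3$ and $p=h_x/h$. The frame
$F=(X_x/\lambda,\ \lambda X_y/h,\ X)$ satisfies
\begin{equation}\label{lax}
F^{-1}F_x=\lambda J+pH,\qquad F^{-1}F_y=\lambda^{-1}(h^{-2}E_0+hE_1),
\end{equation}
where, in terms of the matrix units $e_{ij}$,
\[
J=e_{13}+e_{21}+e_{32},\quad H=e_{11}-e_{22},\quad E_0=e_{12},\quad
E_1=e_{23}+e_{31}.
\]
We place the origin at a regular point and normalize $F(0,0)=I$. The
matrix $J$ is unitary with eigenvalues $1,\omega,\omega^2$, where
$\omega=e^{2\pi i/3}$, and $J^{-1}=E_0+E_1$. Write $A=A^d+A^o$ for the
diagonal and off-diagonal parts of a matrix in an eigenbasis of $J$.
Then $H^d=0$.

Let $Q=\diag(\omega^2,\omega,1)$, $P=e_{12}+e_{21}+e_{33}$ and
$g^\dagger(\lambda)=Pg(-\lambda)^tP$. A loop $g$ is \emph{twisted} if
\begin{equation}\label{twist}
Qg(\lambda)Q^{-1}=g(\omega^2\lambda),\qquad g^\dagger g=I.
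\end{equation}
The frame $F$ is twisted and has determinant $1$.

A solution $h$ is \emph{real} if it is real on the plane
$(x,y)=(z,\bar z)$. Where $h>0$, three independent real solutions of
\eqref{lin} with $\gamma=1$ give a hyperbolic affine sphere. After a
homothety, its affine metric is $2h|\ud z|^2$, of curvature
$-1+h^{-3}$, and its Pick differential is $\ud z^3$. In an arbitrary
conformal coordinate $\zeta$, a hyperbolic affine sphere has a metric
$2h|\ud\zeta|^2$ and a holomorphic Pick differential $q\,\ud\zeta^3$
with $(\ln h)_{\zeta\bar\zeta}=h-|q|^2h^{-2}$.

\begin{defn}
A complete hyperbolic affine sphere is \emph{univalent} if its Pick
differential is either zero or equal to $\ud z^3$ for an injective
holomorphic function $z$. An affine sphere is \emph{algebraic} if it
lies in an algebraic surface.
\end{defn}

By a \emph{cone} we mean a nonempty open convex cone in $\R^3$ whose
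closure contains no line. Cones carry the Hausdorff topology of their
projectivizations. We use the following known results.
\begin{itemize}
\item[(A)] Each cone $\cc$ is asymptotic to a unique complete
hyperbolic affine sphere $\Sigma_\cc$ with affine normal $X$. It is a
properly embedded radial graph. Every immersed hyperbolic affine sphere
with affine normal $X$ and complete affine metric is of this form
(Cheng--Yau, Gigena, Sasaki, Li; see \cite{Lof10}).
\item[(B)] If $\cc_n\to\cc$, then $\Sigma_{\cc_n}\to\Sigma_\cc$
smoothly on compact sets, as radial graphs (\cite{BH13}; see also
\cite[Theorem 4.4]{DW15}).
\item[(C)] $\SL(3,\R)$ acts cocompactly on the pairs consisting of a
cone and a ray in it (\cite{Ben60}).
\end{itemize}

Finally we describe the singularities of \eqref{tz}. Call a meromorphic
function of $x$ \emph{admissible} if, at each zero or pole $x_j$, it
has the form
\[
(x-x_j)^k\bigl(c+O((x-x_j)^2)\bigr),\qquad k\in\{1,-2\},\quad c\neq0.
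\]

\begin{lem}\label{sing}
The divisor of a meromorphic solution $h$ of \eqref{tz} has no
component on which $x$ or $y$ is constant, and $h(\cdot,y)$ is
admissible for all but countably many $y$.
\end{lem}
\begin{proof}
At a general point of such a component the left side of \eqref{tz}
would be holomorphic, while the right side would have a pole. So,
except at countably many points of the divisor, $h=(x-g(y))^ke^{a}$
with $a$ holomorphic and $g'\neq0$. Then \eqref{tz} reads
$kg'(x-g)^{-2}+a_{xy}=h-h^{-2}$. Comparison of the polar parts gives
$k\in\{1,-2\}$ and $a_x=0$ on $x=g(y)$.
\end{proof}

\section{Birkhoff factorization and meromorphic continuation}

On the circle $|\lambda|=R$ we use the Wiener norm
$\|\sum A_k\lambda^k\|=\sum|A_k|R^k$, where $|\cdot|$ is the operator
norm. A \emph{plus loop} extends holomorphically and invertibly to the
inside of the circle. A \emph{minus loop} does so to the outside, with
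value $I$ at $\infty$. The products of a plus loop and a minus loop
form an open set, on which the factors are unique and holomorphic. If a
holomorphic family of invertible loops over a connected manifold
factors at one point, then it factors outside a proper analytic subset
and the factors are meromorphic. This is the analytic Fredholm theorem
for the associated Toeplitz operators (see \cite[Chapter 8]{PS86}).

Write $F(x,y)=F(0,y)B_+=F(x,0)B_-$. By \eqref{lax}, $B_+$ is entire in
$\lambda$, and $B_-$ is entire in $1/\lambda$ with value $I$ at
$\infty$. Hence
\begin{equation}\label{dal}
F(0,y)^{-1}F(x,0)=B_+B_-^{-1},\qquad
h(x,y)=h(0,y)\,(B_+)_{11}\big|_{\lambda=0}.
\end{equation}

\begin{lem}\label{product}
Let $X$ be a germ of affine sphere as in \eqref{lin}. The universal
cover of the Riemann domain formed by all meromorphic continuations of
$X$ is a product $M_1\times M_2$, where $M_1$ and $M_2$ are simply
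connected unramified Riemann domains over the $x$-plane and the
$y$-plane.
\end{lem}
\begin{proof}
We first show that if $X$ continues along $\Omega_1\times\{0\}$ and
along $\{0\}\times\Omega_2$, where the $\Omega_i$ are simply connected
Riemann domains, then it extends meromorphically to
$\Omega_1\times\Omega_2$. Let $\Omega_i'\subset\Omega_i$ be the set
where $h$ is regular; its complement is discrete. By \eqref{dal}, $X$
extends meromorphically to the universal cover of
$\Omega_1'\times\Omega_2'$. It is invariant under the deck
transformations of the first factor for $y$ near $0$, hence for all
$y$, and likewise for the second factor. So $X$ is meromorphic on
$\Omega_1'\times\Omega_2'$. It extends across one point of each omitted
line, hence across all of these lines by Levi's extension theorem.

Now let $M_1$ and $M_2$ be the universal covers of the domains of
continuation along the two axes. Then $X$ is meromorphic on
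$M_1\times M_2$. Suppose that its germ at a regular point $(m_1,m_2)$
extends to a bidisc $\Delta_1\times\Delta_2$. The first paragraph,
applied with base point $(m_1,m_2)$, extends it to
$\Delta_1\times M_2$. In particular it continues along
$\Delta_1\times\{0\}$, so $\Delta_1$ lifts to $M_1$ through $m_1$.
Similarly $\Delta_2$ lifts to $M_2$. Thus every path along which $X$
continues lifts to $M_1\times M_2$, which proves the lemma.
\end{proof}

The next lemma shows that no extra zeros or poles appear under
approximation.

\begin{lem}\label{conv}
Let $h_n$ and $h$ be meromorphic solutions of \eqref{tz} on a product
of plane domains, regular at the origin. Suppose that $h_n\to h$ on
each of the two axes, locally uniformly outside a finite set. Then:
\begin{itemize}
\item[(i)] $h_n\to h$ uniformly near every regular point of $h$;
\item[(ii)] if $h=\tau^{-2}$ near a point, with $\tau$ holomorphic and
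$\tau=0$, $\tau_x\tau_y\ne0$ at the point, then near it
$h_n=\tau_n^{-2}$ for large $n$, with $\tau_n$ holomorphic and
$\tau_n\to\tau$ uniformly.
\end{itemize}
\end{lem}
\begin{proof}
Let $\mathcal U$ be the set of regular points of $h$ at which (i)
holds. The frames converge along paths in the axes that avoid the
exceptional points. By \eqref{dal} we have convergence wherever the
loop belonging to $h$ factors. So all but countably many lines $y=y_0$
meet the complement of $\mathcal U$ in a countable set.

Let $(x_0,y_0)$ be a point as in (i) or (ii) on such a line. Choose a
small circle about $x_0$ that lies in $\mathcal U$ for $y$ near $y_0$.
If an admissible function $\eta$ has $Z$ zeros and $N$ poles inside the
circle, counted without multiplicity, then
\[
\frac1{2\pi i}\oint\frac{\eta'}{\eta}\,\ud x=Z-2N,\qquad
\frac1{2\pi i}\oint x\,\frac{\eta''}{\eta}\,\ud x=6N.
\]
By Lemma \ref{sing}, for large $n$ and general $y$ near $y_0$, the
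functions $h_n(\cdot,y)$ and $h(\cdot,y)$ therefore have the same $Z$
and the same $N$. In case (i), $h_n$ is regular on a fixed bidisc and
converges there by the maximum principle. In case (ii), its divisor is
a double pole along $x=g_n(y)$, where
\[
g_n=-\frac1{4\pi i}\oint x\,(\ln h_n)_x\,\ud x .
\]
The $g_n$ converge, and we apply the maximum principle to
$(x-g_n)^2h_n$.

Now \emph{every} line $x=x_0$ meets the complement of $\mathcal U$ in a
countable set. The same argument with $x$ and $y$ interchanged covers
the remaining points.
\end{proof}

\section{Algebraic affine spheres and Abelian functions}

In this section $X$ is a non-ruled algebraic proper affine sphere,
parametrized as in \eqref{lin}. The asymptotic directions and the cubic
form are algebraic, so $\p_x$ and $\p_y$ are algebraic vector fields on
the surface. The components of $X$ and their derivatives therefore
generate the function field $\ck$ of a smooth projective surface $V$,
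on which $\ud x$ and $\ud y$ are closed rational forms. Let
$V^\circ\subset V$ be a nonempty Zariski open set on which $X$,
$h^{\pm1}$, $\p_x$, $\p_y$ are holomorphic and $\p_x,\p_y$ are
independent. We take the base point in $V^\circ$.

Lemma \ref{product} gives a meromorphic map
$\Phi:M_1\times M_2\dashrightarrow V$. Every path in $V^\circ$ lifts
under $\Phi$, because $X$ continues along it. At two points over the
same point of $V^\circ$, the germs of $X$ differ by a translation. This
translation lifts to an automorphism of $M_1\times M_2$ that preserves
$X$, $\ud x$ and $\ud y$, and so acts on each factor. Let $\Gamma_1$ be
the group of automorphisms of $M_1$ induced by all automorphisms of
$M_1\times M_2$ preserving $X$, $\ud x$ and $\ud y$. We obtain a map
\[
\pi:V^\circ\longrightarrow M_1/\Gamma_1 .
\]
We write $M_1=\C$ to mean that $x:M_1\to\C$ is an isomorphism.

\begin{lem}\label{holo}
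Suppose that $V^\circ$ contains a closed curve along which $x$ is
constant and $y$ runs through a straight segment of positive length.
Then $M_1=\C$.
\end{lem}
\begin{proof}
Let the curve be $x=0$, $y\in[0,b]$. Then $h(x,b)=h(x,0)$ for small
$x$, so the holonomy $m(x)=B_-(x,b)$ satisfies
\begin{equation}\label{mlax}
m_x=[m,\lambda J+pH].
\end{equation}

We claim that $m\not\equiv I$. Put $y=bt$ and $\lambda=b/N$ with $N$
large and positive. The rows of $F(0,y)\diag(h^{-1},h,1)$ solve
$v_t=v(NJ^{-1}+O(1))$. Split a solution as $v=v_0+v_1$, where $v_0$ is
its component in the eigenspace of $J^{-1}$ for the eigenvalue $1$. The
other eigenvalues have real part $-1/2$. So the region
$|v_1|\le|v_0|$ is invariant, and in it $|v_0|$ grows at the rate
$N-O(1)$. This proves the claim.

Write $m=I+\lambda^{-k}m_k+\cdots$ with $m_k\not\equiv0$. By
\eqref{mlax}, $m_k$ commutes with $J$ and is constant. It is traceless
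and is an eigenvector of conjugation by $Q$, so it is a nonzero
multiple of $J$ or $J^{-1}$. Hence $\lambda^k(m-I)$ has distinct
eigenvalues near $\lambda=\infty$. For large $R$ and small $x$ there is
thus a minus loop $T(x)$, holomorphic in $x$, such that $TmT^{-1}$
commutes with $J$. By \eqref{mlax}, the logarithmic derivative
$(FT^{-1})^{-1}(FT^{-1})_x$ along $y=0$ commutes with $J$ as well.
Since $H^d=0$, it equals $\lambda J+O(1/\lambda)$. Therefore
\[
F(x,0)=T(0)^{-1}e^{\lambda xJ}\cdot(\text{a minus loop}).
\]
By \eqref{dal}, $B_+$ is the plus factor of
$F(0,y)^{-1}T(0)^{-1}e^{\lambda xJ}$. This loop is entire in $x$, so
$X$ is meromorphic for all $x\in\C$ and small $y$.
\end{proof}

\begin{thm}\label{single}
A non-ruled algebraic proper affine sphere $X(x,y)$ extends to a
single-valued meromorphic map on $\C^2$.
\end{thm}
\begin{proof}
By symmetry it suffices to show that $M_1=\C$. Suppose not.

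\emph{Step 1: $\Gamma_1$ is discrete.} It acts freely by isometries of
$|\ud x|^2$. If it were not discrete, its closure would contain a
one-parameter group, generated by a complete constant real vector
field. Then $M_1$ would be a strip or a half-plane, and $\Gamma_1$
would consist of translations parallel to its boundary. The distance to
a boundary line would descend to a positive nonconstant pluriharmonic
function on $V^\circ$. A quasi-projective variety carries no such
function. So $S=M_1/\Gamma_1$ is a Riemann surface, $\pi$ is
holomorphic, and $\ud x$ is the pullback of a nowhere vanishing
holomorphic form on $S$. Since $M_1\ne\C$, the surface $S$ is not
compact.

\emph{Step 2: $\pi$ is algebraic.} Consider a disc in $V$, with
coordinate $t$, that meets $V\setminus V^\circ$ only at $t=0$. We claim
that $\pi(t)$ extends to $t=0$, with value in $S$ or at a puncture of
$S$. If $S$ is hyperbolic, this is the Picard theorem for Riemann
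surfaces \cite{Roy84}. Otherwise $S$ is conformally $\C$ or $\C^*$.
Suppose that $\pi(t)$ has an essential singularity, and choose
$t_n\to0$ with $|\pi(t_n)|\le1$. The family $\pi(t_nt)$ is not normal
on $\C^*$, for otherwise $\pi$ would be bounded on a sequence of
shrinking circles. By Zalcman's lemma \cite{Zal75} and Hurwitz's
theorem, along a subsequence,
\[
\pi\bigl(t_n(a_n+\rho_n\zeta)\bigr)\longrightarrow\psi(\zeta),\qquad
a_n\to a\neq0,\quad\rho_n\to0,
\]
where $\psi:\C\to S$ is not constant. The form $\ud x$ is meromorphic
on the disc, so its pullbacks under these maps have the form
$c_n(1+o(1))\,\ud\zeta$. Hence $\psi^*\ud x=c\,\ud\zeta$ with $c\ne0$.
A lift of $\psi$ then gives a section of $x:M_1\to\C$, so $M_1=\C$.
This contradiction proves the claim.

Apply the claim at the punctures of an algebraic curve in $V^\circ$ on
which $\pi$ is not constant. We find that $S$ is a compact Riemann
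surface minus finitely many points. By the claim and Levi's theorem,
regular functions on $S$ pull back to rational functions on $V$.

\emph{Step 3: the fibers of $\pi$.} After blowing up, $\pi$ is a
morphism from $V$ to the completion of $S$. On a component of a general
fiber, $\ud y$ is a nonzero meromorphic differential. If it has a
simple pole, the flat metric $|\ud y|^2$ has a cylinder of closed
geodesics around that pole. If it has no pole, such a cylinder exists
by Masur's theorem \cite{Mas86}. One of these geodesics lies in
$V^\circ$, and Lemma \ref{holo} gives a contradiction.

So $\ud y$ has a multiple pole on the general fiber. Near a general
point of the corresponding polar curve there are coordinates $(x,t)$ on
$V$ in which
\[
y=t^{-n}a(x,t)+c\ln t,\qquad n\ge1,\quad a(x,0)\neq0 .
\]
The field $\p_x$ is holomorphic and tangent to $t=0$, while $\p_y$ is a
holomorphic multiple of $t^{n+1}\p/\p t$. So $(\ln h)_{xy}$ vanishes on
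$t=0$, and by \eqref{tz} $h$ equals a cube root of unity $h_0$ there.
If $h-h_0$ vanished to finite order $k$, the right side of \eqref{tz}
would have order $k$ and the left side order at least $k+n$. Hence $h$
is constant. Then $X$ is entire, which is again a contradiction.
\end{proof}

\begin{cor}\label{univ}
A complete algebraic hyperbolic affine sphere $\Sigma$ is univalent.
\end{cor}
\begin{proof}
Suppose that the Pick differential is not zero. On the universal cover
of the complement of its zeros it equals $\ud z^3$. By Theorem
\ref{single}, the position vector is a single-valued function of $z$.
As $\Sigma$ is embedded, points with the same $z$ lie over the same
point of $\Sigma$. This fails near a zero of order $k$, where
$z=z_0+\zeta^{1+k/3}$ in a local coordinate. So there are no zeros,
$z$ is defined on the simply connected surface $\Sigma$, and it is
injective.
\end{proof}

The following refinement is not needed in later sections. It uses a
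theorem of Guillot \cite[Main Theorem and the remark after it]{Gui19}:
if a rational vector field on a projective surface has a single-valued
maximal solution with Zariski dense image, then, up to a birational
map, it preserves a fibration or is a holomorphic vector field on an
Abelian surface.

\begin{thm}\label{abelian}
In Theorem \ref{single}, there is a two-dimensional connected
commutative algebraic group $G$, with Lie algebra $\C^2$, such that $X$
is the composition of $\exp:\C^2\to G$ and a rational map
$G\dashrightarrow\C^3$.
\end{thm}
\begin{proof}
We now regard $\ck$ as a field of meromorphic functions on $\C^2$.

Suppose first that no nonzero constant vector field has a nonconstant
first integral in $\ck$. By Jouanolou's theorem, $\p_x$ has only
finitely many invariant algebraic curves, so Guillot's theorem applies
to it. If $\p_x$ preserved a fibration, the dual form on the base would
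pull back to a closed form $\ud x+g\,\ud y$. Then $g_x=0$, so $g$ would
be constant, and $\p_y-g\p_x$ would have a first integral. Hence $\p_x$
is an invariant vector field on an Abelian surface birational to $V$.
The coefficients of $\p_y$ in an invariant frame are first integrals of
$\p_x$. So $\p_y$ is invariant too, and we are done.

Otherwise there are linear coordinates $(r,s)$ such that the kernel
$\ck_0$ of $\p_s$ in $\ck$ is the function field of a curve. A vector
field on a compact curve with a single-valued meromorphic solution has
no poles. Applied to $\p_r$, this shows that $\ck_0$ is $\C(r)$,
$\C(e^{cr})$ or a field of elliptic functions. Thus it is the function
field of a one-dimensional group $G_0$. Applied to $\p_s$, it shows
that the general fiber of $V$ over $G_0$ has genus $0$ or $1$.

In genus $0$ we have $\ck=\ck_0(w)$. On a fiber, $\ud s$ has one double
pole or two simple poles with opposite residues. The residues are
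constant because $\ud s$ is closed, so the poles are defined over
$\ck_0$. After rescaling $s$ we may take $w_s=1$ or $w_s=w$. This
leaves three cases.

(1) $w=s+\int f\,\ud r$ with $f\in\ck_0$. Since $w$ is meromorphic, $f$
has no residues. Modulo $\ck_0$, $w$ is therefore $s+cr$ or, if $G_0$
is elliptic, $s+cr+c'\zeta(r)$ with the Weierstrass $\zeta$-function.
So $\ck$ is the function field of an extension of $G_0$ by $\C$.

(2) $w=\exp(s+\int f\,\ud r)$ with $f\in\ck_0$. The poles of $f$ are
simple, with integer residues. If $G_0$ is elliptic, then up to a
factor in $\ck_0$ we have $w=e^{s+cr}\sigma(r-a)/\sigma(r)$, and $\ck$
is the function field of an extension of $G_0$ by $\C^*$. Otherwise we
multiply $w$ by an element of $\ck_0$ to make $f$ entire. If $f$ is
then constant, we take $G=G_0\times\C^*$.

(3) The fibers are $\C/\Lambda$, where $\Lambda$ is constant because
$\ud s$ is closed. Let $s=s_i(r)$ be the branches of an algebraic
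multisection. Each $f_i=-s_i'$ is algebraic over $\ck_0$. The sum
$\sum_i(s-s_i(r))$ defines a rational map from $V$ to $\C/\Lambda$,
hence a holomorphic map on $\C^2$. So $\sum f_i\in\ck_0$ is entire.
Suppose it is constant, as it must be when $G_0$ is elliptic. Then
$\ck$ is finite over the function field of the group
$G_0\times\C/\Lambda$, and is therefore invariant under a subgroup of
finite index of its periods. The elements of $\ck$ are then meromorphic
and algebraic, hence rational, on an isogenous group $G$.

It remains to exclude the possibility that $G_0$ is not compact and
that $f$ in (2), or some $f=f_i$ in (3), is unbounded at an end of
$G_0$. Note that $\p_r$ does not increase the order of a pole at such
an end. Write $\p_x\p_y=A\p_r^2+B\p_r\p_s+C\p_s^2$, where
$(A,B)\neq(0,0)$. If $h_s\ne0$, put $\psi=(\ln h)_s$ and $U=h+2h^{-2}$.
If $h_s=0$, let $\psi$ be a nonzero component of $X_s$ and put $U=h$.
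In both cases
\begin{equation}\label{jac}
\psi_{xy}=U\psi,\qquad\psi\neq0 .
\end{equation}

In case (2), expand in Laurent series in $w$. As $(\ln h)_{xy}$
contains no negative powers, \eqref{tz} gives $h=h_0(r)+O(w)$ with
$h_0\ne0$ and $A(\ln h_0)''=h_0-h_0^{-2}$. The left side is bounded at
the end, so $h_0^{\pm1}$ and $U_0=U|_{w=0}$ are bounded there. The
series of $\psi$ has no constant term, so its leading term is
$a(r)w^k$ with $k\ne0$. For $g=a'/a+kf$, equation \eqref{jac} gives
\[
A(g^2+g')+Bkg+Ck^2=U_0 .
\]
This is impossible, since $g$ has a pole at the end.

In case (3), embed $\ck$ in $L((t))$, where $t$ is a Puiseux parameter
at the end and $L$ is the field of elliptic functions of $s-s_i(r)$.
Then $\p_r$ is the sum of $f\p_s$ and a derivation that acts only on
$t$. So the leading part of $\p_x\p_y$ is $c\,t^{-n}\p_s^2$, with $n>0$
and $c\neq0$. Let $h_0\in L$ be the leading coefficient of $h$. By
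\eqref{tz}, $h$ and $h^{-2}$ are $O(t^{-n})$. If one of them has order
exactly $-n$, then $v=h_0$ or $v=h_0^{-2}$ solves $(\ln v)''=c'v$ with
$c'\ne0$. The solutions of this equation are multiples of
$\sinh^{-2}(a(s-s_0))$ or $(s-s_0)^{-2}$, and none is elliptic. So
$U=O(t^{1-n})$ and $(\ln h_0)''=0$, whence $h_0$ is constant. It
follows that $\psi\in\p_sL((t))$, so the leading coefficient $\psi_0$
of $\psi$ is the derivative of an elliptic function. But \eqref{jac}
gives $\psi_0''=0$, and hence $\psi_0=0$, a contradiction.
\end{proof}

We do not know whether $G$ can be an Abelian surface, and we do not
attempt to list the algebraic affine spheres individually.

\section{Dressing actions with poles on the unit circle}

Let $\phi$ be a scalar solution of \eqref{lin} with $\gamma=\alpha^3$,
and put
\[
a=\frac{\phi_x}{\alpha\phi},\qquad b=\frac{\alpha\phi_y}{h\phi},\qquad
\kappa=2ab-1 .
\]
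The Tzitz\'eica transformation replaces $h$ by
$h_1=h-2(\ln\phi)_{xy}=\kappa h$, and $X$ by
\begin{equation}\label{trans}
X_1=\frac{(\gamma-\alpha^3)hX-2\gamma(\ln\phi)_xX_y
+2\alpha^3(\ln\phi)_yX_x}{(\gamma+\alpha^3)h}.
\end{equation}
By \cite[Lemma 4.5, Theorem 4.6]{Wan06}, whose proofs apply unchanged
to complex data, the normalized frame of $h_1$ is
\begin{equation}\label{dress}
F_1=g_{\alpha,a(0,0),b(0,0)}\;F\;g_{\alpha,a,b}^{-1},
\end{equation}
where
\[
g_{\alpha,a,b}=\frac{\diag(\kappa^{-1},1,1)}{\lambda^3-\alpha^3}
\begin{pmatrix}
\kappa\lambda^3+\alpha^3&2\alpha\lambda^2b^2&2\alpha^2\lambda b\\
2\alpha^2\lambda a^2&\lambda^3+\kappa\alpha^3&2\alpha\lambda^2a\\
2\alpha\lambda^2a&2\alpha^2\lambda b&\lambda^3+\alpha^3
\end{pmatrix}.
\]
This loop is twisted and has determinant
$(\lambda^3+\alpha^3)/(\lambda^3-\alpha^3)$. In particular
\eqref{trans} is an isomorphism of solution spaces when
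$\gamma\ne\pm\alpha^3$.

If $h$ is real and $|\alpha|=1$, then \eqref{lin} has a real solution
$\phi$ with $\phi(0)=1$ and any prescribed $\phi_z(0)$. The resulting
$h_1$ is real, and we call the transformation real (compare
\cite{LWW15}).

\begin{defn}
An \emph{arithmetic soliton} is a solution obtained from $h=1$ by
finitely many real Tzitz\'eica transformations whose poles
$\alpha_1,\dots,\alpha_n$ lie in $\Q(\omega)$, with
$1,\alpha_1^6,\dots,\alpha_n^6$ distinct.
\end{defn}

The numbers $\beta/\bar\beta$ with $0\ne\beta\in\mathbb Z[\omega]$ show
that the allowed poles are dense in the unit circle.

\begin{lem}\label{alg}
The affine sphere of an arithmetic soliton has a rational
parametrization. In particular it is algebraic.
\end{lem}
\begin{proof}
Put $\theta(\beta)=\beta x+\bar\beta y$. For $h=1$ and $|\gamma|=1$,
the solutions of \eqref{lin} are spanned by the $e^{\theta(\beta)}$
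with $\beta^3=\gamma$. Since $\theta$ is $\Q$-linear, there is an
integer $m$ such that the solutions for
$\gamma=1,\alpha_1^3,\dots,\alpha_n^3$ all lie in the field
$\C(e^{\theta(1)/m},e^{\theta(\omega)/m})$. This field is closed under
differentiation. By \eqref{trans} and induction, after $j$ steps it
contains the new $h$ and all solutions for
$\gamma=1,\alpha_{j+1}^3,\dots,\alpha_n^3$.
\end{proof}

Fix $R>1$ and put $d_t=\diag(t^{-1/2},t^{1/2},1)$ for $t>0$. Let
$\cg_R$ be the Banach Lie group of loops $d_tg$, where $g$ is a twisted
minus loop of determinant $1$. It is connected, since $g(\lambda/s)$,
$0\le s\le1$, joins $I$ to $g$. For $|\alpha|=1$ and
$\kappa=2|a|^2-1>0$, define
\[
\hat g_{\alpha,a}=(\det g_{\alpha,a,\bar a})^{-1/3}\,
d_\kappa^{-1}g_{\alpha,a,\bar a}\in\cg_R .
\]

\begin{lem}\label{dense}
The finite products of the $\hat g_{\alpha,a}$ are dense in $\cg_R$.
\end{lem}
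\begin{proof}
From $g^{-1}=g^\dagger$ one finds
$\hat g_{\alpha,a}^{-1}=\hat g_{-\alpha,a/\sqrt\kappa}$. So the closure
of the set of products is a closed subgroup. By the product and
commutator formulas, the generators of its one-parameter subgroups form
a closed real Lie algebra $\mathfrak h$, which contains the tangent
vector of each smooth curve through $I$ in the subgroup.

We have $\hat g_{\alpha,a}(\lambda)=\hat g_{1,a}(\lambda/\alpha)$, so
$\mathfrak h$ is invariant under $\lambda\mapsto e^{it}\lambda$.
Integrate against $\cos(kt+t_0)$. It follows that if
$\sum\xi_k\lambda^{-k}\in\mathfrak h$, then $\xi_0\in\mathfrak h$ and
$\C\,\xi_k\lambda^{-k}\subset\mathfrak h$ for $k\ge1$. Now
\[
\hat g_{1,a}=d_\kappa^{-1}\Bigl(I+2\lambda^{-1}
\bigl(\bar a^2\kappa^{-1}E_0+aE_1\bigr)+O(\lambda^{-2})\Bigr).
\]
Differentiate $\hat g_{1,a}^{-1}\hat g_{1,a'}$ at $a'=a$. Varying
$|a'|$ gives $H\in\mathfrak h$. Varying $\arg a'$ gives
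$\C\lambda^{-1}(aE_1-2\bar a^2\kappa^{-1}E_0)\subset\mathfrak h$. Since
$[H,E_0]=2E_0$ and $[H,E_1]=-E_1$, both $\C\lambda^{-1}E_0$ and
$\C\lambda^{-1}E_1$ lie in $\mathfrak h$. Repeated brackets with $E_0$
and $E_1$ produce, in degrees $-2,\dots,-6$, multiples of
\[
e_{13}-e_{32};\quad\diag(1,1,-2);\quad e_{23}-e_{31};\quad
e_{21},\ e_{13}+e_{32};\quad H,
\]
and then the pattern repeats. These span the corresponding components
of the twisted loop algebra (see \cite[\S3]{Wan06}). So $\mathfrak h$
is the whole Lie algebra of $\cg_R$.
\end{proof}

Next we show that dressings of the vacuum $e^{\lambda xJ}$ approximate
admissible data on the $x$-axis.

\begin{lem}\label{trunc}
Let $\eta$ be admissible, regular at $0$, and equal to a rational
function times the exponential of a polynomial. Let $K\subset\C$ be a
compact set that contains no zero or pole of $\eta$, and let
$\varepsilon>0$. There are $R>1$ and a minus loop $g\in\cg_R$ such
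that, for all $x\in K$, the loop $g\,e^{\lambda xJ}$ factors and the
$(1,1)$ entry of its plus factor at $\lambda=0$ is within $\varepsilon$
of $\eta(x)/\eta(0)$.
\end{lem}
\begin{proof}
Let $x_j$ be the zeros and poles of $\eta$, and put $p=\eta'/\eta$. Let
$F$ solve $F_x=F(\lambda J+pH)$ with $F(0)=I$. Fix $\ell$ so that each
point of $K$ is joined to $0$ by a path of length at most $\ell$, in a
fixed compact set that avoids the $x_j$. Let $\rho$ exceed $\ell$ and
all $|x_j|$; it will be chosen below.

\emph{Step 1: a formal solution.} The equation
\begin{equation}\label{formal}
T_x=T(\lambda J+pH)-\lambda JT,\qquad
T=I+\sum_{k\ge1}T_k\lambda^{-k},
\end{equation}
is equivalent to the recursion
\[
[J,T_{k+1}^o]=(pT_kH-T_k')^o,\qquad (T_k^d)'=p\,(T_k^oH)^d .
\]
We solve it with $T_k^d(3\rho)=0$. Then $T$ satisfies the first
condition in \eqref{twist}.

Near $x_j$ apply the gauge transformation
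$G=\exp(\lambda^{-1}fE_i)$, where
\[
i=0,\quad f=-\frac{\eta^{-2}}{\int\eta^{-2}}\quad\text{at a zero},
\qquad
i=1,\quad f=-\frac{2\eta}{\int\eta}\quad\text{at a pole}
\]
(compare \cite{MV05}). The primitives are meromorphic because $\eta$ is
admissible. We have $f'=f^2-2pf$ and $[J,E_0]=-H$ in the first case,
and $f'=pf+f^2/2$ and $[J,E_1]=H$ in the second. It follows that $FG$
and $TG$ satisfy the same equations as $F$ and $T$, with $p$ replaced
by $p-f$ or $p+f$ respectively. This new coefficient is holomorphic at
$x_j$. So $FG$ is holomorphic there, and by the recursion so are the
coefficients of $TG$. Since $E_i^3=0$, we conclude that $F$ and all the
$T_k$ are single-valued and meromorphic on $\C$, with poles of order at
most $2$ at the $x_j$.

\emph{Step 2: estimates.} In this step $c$ is an absolute constant,
while $L$ and $C$ may depend on $\rho$. Fix $k$. For $1\le i\le k$, let
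$m_i$ be the maximum of $|T_i^o|$ on the annulus
$\bigl||x|-3\rho\bigr|\le\rho(1-i/k)$. Integration within the annulus
bounds $|T_i^d|$ by $Cm_i$. Cauchy's estimate then gives $m_1\le L$ and
$m_{i+1}\le(ck/\rho+L)m_i$. Apply the maximum principle to the entire
function $T_k\prod_j(x-x_j)^2$ on $|x|\le3\rho$. On our paths we obtain
\[
|T_k|\le C(ck/\rho+L)^k .
\]
Now fix $\rho\ge8ec\ell$, and put
\[
R=e\bigl(c(N+1)/\rho+L\bigr),\qquad Y=I+\sum_{k=1}^NT_k\lambda^{-k}.
\]
Then $|T_k|R^{-k}\le Ce^{-k}$ for $k\le N+1$, and
$4R\ell\le N/2+O(1)$. By dominated convergence, $\|Y-I\|\to0$ as
$N\to\infty$, uniformly on the paths. By \eqref{formal},
\[
\bigl(e^{\lambda xJ}YF^{-1}\bigr)_x
=-\lambda^{-N}e^{\lambda xJ}[J,T_{N+1}]F^{-1}.
\]
The norms of $e^{\pm\lambda xJ}$ and $F^{\pm1}$ are $O(e^{R\ell})$.
Integrating, we obtain, uniformly on $K$,
\begin{equation}\label{near}
F^{-1}Y(0)^{-1}e^{\lambda xJ}=Y(x)^{-1}+O(Re^{4R\ell-N})
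\longrightarrow I .
\end{equation}

\emph{Step 3: twisting.} The formal series $Z=TT^\dagger$ satisfies
$Z_x=\lambda[Z,J]$. By induction its coefficients are constant and
commute with $J$. So the minus loop $W=Y(0)Y(0)^\dagger$, which tends
to $I$, differs by $O(Ne^{-N})$ from a loop commuting with $J$. The
same is true of $W^{1/2}$, and hence
$e^{-\lambda xJ}W^{1/2}e^{\lambda xJ}\to I$ on $K$. Since
$W^\dagger=W$, the loop $Y(0)^{-1}W^{1/2}$ is twisted. Divide it by the
cube root of its determinant, which tends to $1$, to get $g\in\cg_R$.
By \eqref{near}, $F^{-1}g\,e^{\lambda xJ}\to I$ on $K$.

A loop close to $I$ factors, with factors close to $I$, uniformly in
$R$. So the plus factor of $g\,e^{\lambda xJ}$ is $F\cdot(I+o(1))$.
Finally, $F_{11}=\eta(x)/\eta(0)$ at $\lambda=0$.
\end{proof}

For a plane domain $\Omega$, let $\Omega^*$ denote its complex
conjugate.

\begin{thm}\label{runge}
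Let $\Omega\subset\C$ be a simply connected domain containing $0$. Let
$h$ be a real meromorphic solution of \eqref{tz} on
$\Omega\times\Omega^*$, regular and positive at the origin. Suppose
that $h(\cdot,0)$ is admissible, with finitely many zeros and poles.
Then there are arithmetic solitons $h_n$ for which the conclusions of
Lemma \ref{conv} hold.
\end{thm}
\begin{proof}
For real solutions the values on the $y$-axis are conjugate to those on
the $x$-axis. So it suffices to approximate $h(\cdot,0)$ on a compact
set $K\subset\Omega$ that avoids its zeros and poles. Write
$h(x,0)=e^{A(x)}\prod(x-x_j)^{k_j}$. Admissibility prescribes only the
numbers $A'(x_j)$. By Runge's theorem, $A$ is a limit of polynomials
with the same $A(0)$ and the same $A'(x_j)$. We may therefore replace
$h(\cdot,0)$ by a function $\eta$ as in Lemma \ref{trunc}, with
$\eta(0)>0$. Take $R$ and $g$ from that lemma.

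By Lemma \ref{dense}, $d_{\eta(0)}^{-1}g$ is a limit of products
$\hat g_{\alpha_m,a_m}\cdots\hat g_{\alpha_1,a_1}$. Since $R>1$, the
factors depend continuously on the $\alpha_i$. So we may take
$\alpha_i\in\Q(\omega)$ with $1,\alpha_1^6,\dots,\alpha_m^6$ distinct.

Start from $h=1$ and perform real transformations with these poles. If
the solution has the value $t>0$ at the origin before the $i$-th step,
choose $\phi$ so that $(a,b)=(a_i\sqrt t,\ \bar a_i/\sqrt t)$ at the
origin. The new value is $\kappa_it>0$, where $\kappa_i=2|a_i|^2-1$,
and
\[
g_{\alpha_i,a,b}=d_t\,g_{\alpha_i,a_i,\bar a_i}\,d_t^{-1}
=(\text{scalar})\cdot d_{\kappa_it}\,\hat g_{\alpha_i,a_i}\,d_t^{-1}.
\]
Let $\tilde h$ be the resulting arithmetic soliton. By \eqref{dress},
its frame on the $x$-axis is the plus factor of
$\tilde g\,e^{\lambda xJ}$, where $\tilde g$ is the minus loop
\[
\tilde g=d_{\tilde h(0,0)}\,
\hat g_{\alpha_m,a_m}\cdots\hat g_{\alpha_1,a_1}.
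\]
Evaluation at $\lambda=\infty$ shows that $\tilde h(0,0)$ is close to
$\eta(0)$, and then $\tilde g$ is close to $g$. The $(1,1)$ entry of
the frame at $\lambda=0$ is $\tilde h(x,0)/\tilde h(0,0)$. So
$\tilde h(\cdot,0)$ is as close to $\eta$ on $K$ as we wish.
\end{proof}

\section{Complete algebraic affine spheres}

An approximation of a complete solution on a compact set need not be
part of a complete solution, since $h_n$ may reach $0$ just outside
that set. To prevent this we continue the complete solution across its
ideal boundary and approximate there as well.

\begin{lem}\label{bdry}
Let $f$ be univalent near the closed unit disc, and let $D$ be the
image of the open disc. There are a simply connected domain
$\Omega\supset\overline D$ and a real meromorphic solution $h$ on
$\Omega\times\Omega^*$ with the following property. Near
$\{(z,\bar z):z\in\overline D\}$ we have $h=\tau^{-2}$, where $\tau$ is
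holomorphic and real, $\tau>0$ on $D$, and $\tau=0$, $\tau_z\ne0$ on
$\p D$.
\end{lem}
\begin{proof}
We use a complex rotation of the disc as a parameter, in the spirit of
\cite{Ang90}. Let $h_0=2(1-|\zeta|^2)^{-2}$, let $\Delta$ be the
Laplacian of the hyperbolic metric $2h_0|\ud\zeta|^2$, and let
$f^*(\zeta)=\overline{f(\bar\zeta)}$. For small $t\in\C$, consider the
totally real disc
\[
D_t=\bigl\{\bigl(f(e^{it}\zeta),\,f^*(e^{-it}\bar\zeta)\bigr):
|\zeta|<1\bigr\}\subset\C^2,
\]
and put $j_t=f'(e^{it}\zeta)\,f^{*\prime}(e^{-it}\bar\zeta)$. On $D_t$,
the substitution $h=h_0e^u/j_t$ turns \eqref{tz} into
\begin{equation}\label{ut}
\tfrac12\Delta u=e^u-1-(j_t/h_0)^3e^{-2u}.
\end{equation}
For real $t$, the constants $0$ and $\ln(1+\sup(j_t/h_0)^3)$ are a
subsolution and a supersolution. So there is a bounded real solution
$u_t$ between them. It is the only bounded real solution, by the
Omori--Yau maximum principle. Hence $u_t(\zeta)=u_0(e^{it}\zeta)$.

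Let $C^{k,1/2}$ denote the complex H\"older spaces of the hyperbolic
disc, with uniform norms. The coefficient $(j_t/h_0)^3$ is holomorphic
in $t$ with values in $C^{0,1/2}$. The linearization of \eqref{ut} at
$u_0$ is $\frac12\Delta-U$ with $U\in C^{0,1/2}$ and $U\ge1$. It is an
isomorphism $C^{2,1/2}\to C^{0,1/2}$, by the maximum principle and the
Schauder estimates. By the implicit function theorem, $u_t$ extends to
a holomorphic family of uniformly bounded solutions of \eqref{ut} for
complex $|t|\le\delta$. Each $u_t$ is real analytic, so it defines a
regular solution of \eqref{tz} near $D_t$.

For small $\zeta$, the value $u_t(\zeta)$ equals the complexification
of $u_0$ at $(e^{it}\zeta,e^{-it}\bar\zeta)$, because both are
holomorphic in $t$ and they agree for real $t$. So all these solutions
are continuations of a single germ $h$, and its affine sphere $X$
continues along every $D_t$. By Lemma \ref{product}, each $D_t$ lifts
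to $M_1\times M_2$. Put $\Omega=f(\{|\zeta|<e^\delta\})$. Taking
$t=-i\delta$ and $t=i\delta$, we see that $\Omega$ lifts to $M_1$ and
$\Omega^*$ lifts to $M_2$. Thus $h$ is meromorphic on
$\Omega\times\Omega^*$.

It remains to study the meromorphic function
\[
E(\zeta,\zeta')=\tfrac12(1-\zeta\zeta')^2f'(\zeta)f^{*\prime}(\zeta')\,
h\bigl(f(\zeta),f^*(\zeta')\bigr)
\]
near a point $(\zeta_0,\bar\zeta_0)$ with $|\zeta_0|=1$. Every nearby
point with $\zeta\zeta'\in(0,1)$ belongs to some $D_t$. At these points
$E=e^{u_t}$ is regular and is bounded away from $0$ and $\infty$. So
the curve $\zeta\zeta'=1$ is not in the divisor of $E$. On any other
curve through $(\zeta_0,\bar\zeta_0)$ the function $\zeta\zeta'$ is
open, and so takes values in $(0,1)$. Hence no such curve is in the
divisor either, and $E$ is regular at $(\zeta_0,\bar\zeta_0)$. We take
$\tau=(1-\zeta\zeta')\,(f'f^{*\prime}/2E)^{1/2}$.
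\end{proof}

\begin{lem}\label{cones}
Suppose that local parametrizations $X_n$ of $\Sigma_{\cc_n}$ converge
smoothly to a local parametrization $X$ of $\Sigma_\cc$. Then
$\cc_n\to\cc$.
\end{lem}
\begin{proof}
By (C), each subsequence has a further subsequence, with matrices
$A_n\in\SL(3,\R)$, along which the pointed cones
$A_n(\cc_n,\R_+X_n(0))$ converge. Consider the frame consisting of
$X_n(0)$ and a tangent frame that is orthonormal for the affine metric.
These frames stay in a compact set of invertible matrices, and by (B)
so do their images under $A_n$. So the $A_n$ are bounded, and a
subsequence of $\cc_n$ converges to a cone $\cc'$. By (B),
$\Sigma_{\cc'}$ shares an open piece with $\Sigma_\cc$. Both are
analytic and properly embedded, so $\cc'=\cc$.
\end{proof}

\begin{thm}\label{main}
For a cone $\cc\subset\R^3$ the following are equivalent.
\begin{itemize}
\item[(a)] $\cc$ is a limit of cones whose affine spheres are
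algebraic.
\item[(b)] $\Sigma_\cc$ is univalent.
\item[(c)] $\cc$ is a limit of cones $\cc_n$, over domains with
analytic boundary of positive curvature, such that each
$\Sigma_{\cc_n}$ has a rational parametrization and is obtained from a
piece of $x_1x_2x_3=1$ by finitely many real Tzitz\'eica
transformations and a linear map.
\end{itemize}
\end{thm}
\begin{proof}
Clearly (c) implies (a).

Assume (a), and suppose that the Pick differential $q$ of $\Sigma_\cc$
is not zero. Identify the spheres by radial projection. By (B) the
affine metrics and the Pick differentials $q_n$ converge. By Corollary
\ref{univ}, $q_n=\ud z_n^3$ for large $n$, with $z_n$ injective.
Normalize $z_n$ to vanish at a fixed point. The $\ud z_n$ are locally
bounded, so a subsequence converges locally uniformly to a function
$z$. Away from the zeros of $q$ it is holomorphic with $\ud z^3=q$, and
by continuity this holds everywhere. If $z$ took the same value at two
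points, then by the stability of local degree $z_n$ would take that
value near both. So $z$ is injective, and (b) holds.

Now let $\mathcal S$ be the closed set of cones satisfying (c). We
first consider a solution $h$ on a domain $D$ as in Lemma \ref{bdry}.
The metric $2\tau^{-2}|\ud z|^2$ is complete, so by (A) it belongs to a
cone. We claim that this cone lies in $\mathcal S$.

By Lemma \ref{sing} we can place the origin at a point of $D$ for which
$h(\cdot,0)$ is admissible. After shrinking $\Omega$, Theorem
\ref{runge} applies. It gives arithmetic solitons with
$h_n=\tau_n^{-2}$ near $\overline D$, where $\tau_n\to\tau$ with all
derivatives. Each $\tau_n$ is real for large $n$, because $\tau_n^2$ is
real and $\tau_n$ is close to $\tau$. Then $\{\tau_n>0\}$ is an
analytic Jordan domain $D_n$ close to $D$, and $2h_n|\ud z|^2$ is
complete on $D_n$. Choose real solutions $X_n$ of \eqref{lin}, with
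affine normal $X_n$, whose initial frames converge to that of $X$. By
(A), $X_n(D_n)=\Sigma_{\cc_n}$ for a cone $\cc_n$. These cones converge
to the cone of $X$ by Lemma \ref{cones}, and $X_n$ has a rational
parametrization by Lemma \ref{alg}.

We check the boundary of $\cc_n$. By \eqref{tz},
$2(\tau_n)_x(\tau_n)_y=1$ on $\tau_n=0$. If a component of the
meromorphic map $X_n$ has order $k$ along this curve, then
$(X_n)_{xy}=h_nX_n$ gives $k(k-1)=2$. So $\xi=\tau_nX_n$ is analytic on
$\overline{D_n}$. Parametrize the curve $\tau_n=\varepsilon$ by
Euclidean arclength $s$. In the affine metric its speed is
$\sqrt2/\varepsilon$, its geodesic curvature tends to $\pm1$ as
$\varepsilon\to0$, and the cubic form along it has norm
$O(\varepsilon^3)$. Therefore
\[
\det(\xi,\xi_s,\xi_{ss})
=\varepsilon^3\det\bigl(X_n,(X_n)_s,(X_n)_{ss}\bigr)
\longrightarrow\pm2\sqrt2 .
\]
So $[\xi]$ maps $\p D_n$ to a closed regular analytic curve without
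inflection points. Since $X_n\to\infty$ at $\p D_n$, this curve is the
boundary of the projectivization of $\cc_n$. The claim follows.

Finally assume (b). If $q=0$, take $f(\zeta)=\varepsilon\zeta$ in Lemma
\ref{bdry}. As $\varepsilon\to0$, both $u_0$ and the Pick differential
$\varepsilon^3\ud\zeta^3$ tend to $0$. With suitable initial frames the
spheres converge locally to the hyperboloid $\Sigma_\cc$, so
$\cc\in\mathcal S$ by Lemma \ref{cones}.

If $q=\ud z^3$, then $\Sigma_\cc$ is given by a complete solution $h$
on the simply connected domain $D=z(\Sigma_\cc)$. Exhaust $D$ by
analytic Jordan domains $D^{k}\Subset D^{k+1}$, and let $h^{k}$ be the
solutions given by Lemma \ref{bdry}. Since $h^k\to\infty$ on $\p D^k$,
the maximum principle gives $h^k\ge h^{k+1}\ge h$. So the $h^k$
converge smoothly on compact sets to a solution $he^v$ with $v\ge0$.
The metric $2h|\ud z|^2$ is complete with curvature at least $-1$, and
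its Laplacian satisfies $\Delta v\ge2(e^v-1)$. The maximum principle of
Cheng \& Yau \cite{CY75}, which for this inequality needs no a priori
bound on $v$, gives $v=0$. By Lemma \ref{cones}, $\cc$ is a limit of
cones in $\mathcal S$, so $\cc\in\mathcal S$.
\end{proof}

\section{Basic examples}

\begin{eg}[A complete sphere without continuous symmetry]
Let $\alpha=e^{i\psi}$ with $\alpha^6\ne1$, and let
$\theta(\beta)=\beta z+\bar\beta\bar z$. Put
\[
\phi_k=e^{\theta(\omega^k\alpha)},\qquad\phi=\phi_0-\phi_1-\phi_2,
\qquad D=\{\phi>0\}.
\]
One Tzitz\'eica transformation of the vacuum gives
\[
h=1+\frac{6(\phi_0\phi_1+\phi_0\phi_2-\phi_1\phi_2)}{\phi^2}.
\]
The domain $D$ is convex, $h>1$ on $D$, and $h$ has a double pole along
$\p D$. So the affine metric is complete. Up to a constant factor,
\eqref{trans} gives the three components
\[
X_j=e^{\theta(\omega^j)}\,
\frac{t_{-j}\phi_0-t_{1-j}\phi_1-t_{2-j}\phi_2}{\phi},\qquad
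t_k=\tan\Bigl(\frac\psi2+\frac{k\pi}3\Bigr),\quad j=0,1,2 .
\]
The surface is algebraic when $\alpha\in\Q(\omega)$, for instance for
$\alpha=(8+5\omega)/7$. A one-parameter group of unimodular
automorphisms of its cone would preserve $\ud z^3$, and so would act on
$D$ by translations. There is none, because $D$ lies in the sector
$\{\phi_0>\phi_1,\ \phi_0>\phi_2\}$, which contains no line.
\end{eg}

\begin{eg}[Polygons]
By \cite{DW15}, the affine sphere over a convex $n$-gon is conformally
$\C$, and its Pick differential is a polynomial of degree $n-3$. For
$n\ge4$ it has a zero. By Theorem \ref{main}, the solution of
$\det D^2u=u^{-4}$ is then not algebraic, either on the polygon or on
any convex domain sufficiently close to it. Since such polygons are
dense, the cones with algebraic affine sphere are nowhere dense in the
Hausdorff topology.
\end{eg}

\begin{eg}[Centrally symmetric domains]
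The symmetry $\diag(-1,-1,1)$ fixes a point of the affine sphere and
acts as $-1$ on its tangent plane. So the Pick differential vanishes at
that point. By Corollary \ref{univ}, the sphere is algebraic only if
the Pick differential is zero, that is, only if the domain is an
ellipse. In particular, the affine sphere of the cone
$\{x_3>\|(x_1,x_2)\|_p\}$ is algebraic only for $p=2$.
\end{eg}

\begin{thebibliography}{VOCH26}

\bibitem[Ang90]{Ang90} S. Angenent, \emph{Nonlinear analytic
semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem[Ben60]{Ben60} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es
localement affines et localement projectives}, Bull. Soc. Math. France
88 (1960), 229--332.

\bibitem[BH13]{BH13} Y. Benoist and D. Hulin, \emph{Cubic differentials
and finite volume convex projective surfaces}, Geom. Topol. 17 (2013),
595--620.

\bibitem[CY75]{CY75} S.-Y. Cheng and S.-T. Yau, \emph{Differential
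equations on Riemannian manifolds and their geometric applications},
Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem[CY77]{CY77} S.-Y. Cheng and S.-T. Yau, \emph{On the regularity
of the Monge--Amp\`ere equation $\det(\p^2u/\p x_i\p x_j)=F(x,u)$},
Comm. Pure Appl. Math. 30 (1977), 41--68.

\bibitem[CY86]{CY86} S.-Y. Cheng and S.-T. Yau, \emph{Complete affine
hypersurfaces. I. The completeness of affine metrics}, Comm. Pure Appl.
Math. 39 (1986), 839--866.

\bibitem[DE01]{DE01} J. Dorfmeister and U. Eitner,
\emph{Weierstra{\ss}-type representation of affine spheres}, Abh. Math.
Sem. Univ. Hamburg 71 (2001), 225--250.

\bibitem[DS85]{DS85} V. Drinfeld and V. Sokolov, \emph{Lie algebras and
equations of Korteweg--de Vries type}, J. Soviet Math. 30 (1985),
1975--2036.

\bibitem[DW15]{DW15} D. Dumas and M. Wolf, \emph{Polynomial cubic
differentials and convex polygons in the projective plane}, Geom.
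Funct. Anal. 25 (2015), 1734--1798.

\bibitem[Fox16]{Fox16} D. J. F. Fox, \emph{Functions dividing their
Hessian determinants and affine spheres}, Asian J. Math. 20 (2016);
arXiv:1307.5394.

\bibitem[Gui19]{Gui19} A. Guillot, \emph{Meromorphic vector fields with
single-valued solutions on complex surfaces}, Adv. Math. 354 (2019),
106742.

\bibitem[Hil14]{Hil14} R. Hildebrand, \emph{Analytic formulas for
complete hyperbolic affine spheres}, Beitr. Algebra Geom. 55 (2014),
497--520.

\bibitem[Hil18]{Hil18} R. Hildebrand, \emph{Self-associated
three-dimensional cones}, arXiv:1806.06588.

\bibitem[Hit90]{Hit90} N. Hitchin, \emph{Harmonic maps from a 2-torus
to the 3-sphere}, J. Differential Geom. 31 (1990), 627--710.

\bibitem[IKZ12]{IKZ12} R. Ishizeki, M. Kruczenski and S. Ziama,
\emph{Notes on Euclidean Wilson loops and Riemann theta functions},
Phys. Rev. D 85 (2012), 106004.

\bibitem[Kri80]{Kri80} I. Krichever, \emph{An analogue of d'Alembert's
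formula for the equations of the principal chiral field and for the
sine-Gordon equation}, Soviet Math. Dokl. 22 (1980), 79--84.

\bibitem[Lof10]{Lof10} J. Loftin, \emph{Survey on affine spheres},
Handbook of Geometric Analysis, No. 2, International Press, 2010;
arXiv:0809.1186.

\bibitem[LWW15]{LWW15} Z. Lin, G. Wang and E. Wang, \emph{Dressing
actions on proper definite affine spheres}, arXiv:1502.04766.

\bibitem[Mar91]{Mar91} V. Marchenko, \emph{The Cauchy problem for the
KdV equation with non-decreasing initial data}, What is Integrability?,
Springer, 1991, 273--318.

\bibitem[Mas86]{Mas86} H. Masur, \emph{Closed trajectories for
quadratic differentials with an application to billiards}, Duke Math.
J. 53 (1986), 307--314.

\bibitem[MV05]{MV05} E. Mukhin and A. Varchenko, \emph{Miura opers and
critical points of master functions}, Cent. Eur. J. Math. 3 (2005),
155--182.

\bibitem[PS86]{PS86} A. Pressley and G. Segal, \emph{Loop Groups},
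Oxford University Press, 1986.

\bibitem[Roy84]{Roy84} H. Royden, \emph{The Picard theorem for Riemann
surfaces}, Proc. Amer. Math. Soc. 90 (1984), 571--574.

\bibitem[Tzi10]{Tzi10} G. Tzitz\'eica, \emph{Sur une nouvelle classe de
surfaces}, C. R. Acad. Sci. Paris 150 (1910), 955--956 and 1227--1229.

\bibitem[VOCH26]{VOCH26} A. Valiakhmetov, E. Obzherin, A. Chernov and
R. Hildebrand, \emph{One-dimensional symmetry reductions of the
Monge--Amp\`ere equation on some semi-homogeneous convex cones in
$\R^4$}, arXiv:2610.26405.

\bibitem[Wan06]{Wan06} E. Wang, \emph{Tzitz\'eica transformation is a
dressing action}, J. Math. Phys. 47 (2006), 053502.

\bibitem[Zal75]{Zal75} L. Zalcman, \emph{A heuristic principle in
complex function theory}, Amer. Math. Monthly 82 (1975), 813--817.

\end{thebibliography}

\end{document}
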